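\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,theorem}
\theoremstyle{change}
\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}[1]{\vspace{1cm}\centerline{\textbf{#1}}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{\large $K$-inner functions and realizations without pureness}}
\vspace{0.7cm}

\begin{center}
\parbox{11.5cm}{\small
Let $K_m(z,w)=(1-\langle z,w\rangle)^{-m}$ on the unit ball of $\C^n$. Eschmeier identified the $K_m$-inner functions with the transfer functions of pure $m$-hypercontractions. We extend this theorem to normalized analytic kernels on arbitrary domains, and we remove the pureness hypothesis. The transfer functions of arbitrary $m$-hypercontractions are exactly the limits of $K_m$-inner functions, subject for $m=1$ to a dimension condition that cannot be omitted. For square matrix functions the approximants can be chosen rational. In the scalar case, and for regular unitarily invariant kernels with a one-sided doubling property, this Carath\'eodory-type theorem holds if and only if the kernel is unbounded.
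}
\end{center}

\sect{\S1\, Introduction}

For a commuting tuple $T\in L(H)^n$ on a complex Hilbert space $H$, put $\sigma_T(X)=\sum_iT_iXT_i^*$ and $\Delta_T^{(k)}=(1-\sigma_T)^k(1_H)$. One calls $T$ an $m$-hypercontraction if $\Delta_T^{(k)}\ge0$ for $1\le k\le m$, and pure if moreover $\sigma_T^k(1_H)\to0$ strongly. Let $\B\subset\C^n$ be the open unit ball, $\Sp$ its boundary, and $K_m(z,w)=(1-\langle z,w\rangle)^{-m}$. For a kernel $K$ we write $H_K(\E)$ for the associated space of $\E$-valued functions. By a theorem of M\"uller and Vasilescu \cite{MV}, every $m$-hypercontraction admits an isometry $H\to H_{K_m}(\E)\oplus\mathcal K$ intertwining $T^*$ with $(M_z\oplus U)^*$. Here $U\in L(\mathcal K)^n$ is a spherical unitary, that is, a commuting normal tuple with $\sum_iU_iU_i^*=1$.

We identify a bounded operator $W:\E_*\to H_K(\E)$ with the $L(\E_*,\E)$-valued function $W(z)x=(Wx)(z)$. It is called $K$-inner if
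\[
W^*M_pW=p(0)1_{\E_*}\qquad(p\in\C[z]).
\]
The notion goes back to Hedenmalm \cite{He}. Extending work of Olofsson \cite{O} on the disc, Eschmeier \cite{E} proved that the $K_m$-inner functions are the functions
\begin{equation}\label{Wm}
W(z)=D+C\sum_{k=1}^m(1-ZT^*)^{-k}ZB,
\end{equation}
where $Z(x_i)=\sum_iz_ix_i$, the tuple $T$ is a \emph{pure} $m$-hypercontraction, and $B=(B_i):\E_*\to H^n$, $C:H\to\E$, $D:\E_*\to\E$ satisfy
\begin{equation}\label{KIm}
\begin{gathered}
C^*C=\Delta_T^{(m)},\qquad D^*C+B^*(\oplus\Delta_T)T^*=0,\\
D^*D+B^*(\oplus\Delta_T)B=1,\qquad T_i^*B_l=T_l^*B_i
\end{gathered}
\end{equation}
with $\Delta_T=\sum_{k=0}^{m-1}\Delta_T^{(k)}$. The last relation is an equivalent form of condition (KI4) in \cite{E}.

The most general commutative version known to us is due to Eschmeier and Toth \cite{ET}. They treat kernels $K(z,w)=\sum_ka_k\langle z,w\rangle^k$ on $\B$ such that $\sum_ka_kt^k$ has no zeros in the disc, $a_k/a_{k+1}$ converges, and the series defining $(1/K)(M_z)$ converges strongly. For free noncommutative analogues see Ball and Bolotnikov \cite{BB}. Our first purpose is to remove all three hypotheses, together with the unitary invariance, and to determine all realizations of a given function.

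Our second and main purpose is to remove pureness. We show that, when $T$ runs through \emph{all} $m$-hypercontractions, (\ref{Wm}) and (\ref{KIm}) describe exactly the closure of the set of $K_m$-inner functions. For separable nonzero coefficient spaces this holds without restriction if $m\ge2$, and for $\dim\E_*\le\dim\E$ if $m=1$. If $\E_*$ is finite-dimensional and $\dim\E_*\le\dim\E$, then pure tuples of \emph{matrices} already give a dense set. The same is true for the Dirichlet space and for all radially weighted Bergman spaces on $\B$.

For $n=m=1$ this is Carath\'eodory's theorem on approximation by finite Blaschke products; see \cite{ABJK} for the matrix case. For scalar functions in the Bergman space of the disc ($n=1$, $m=2$) it is due to Shimorin \cite{S1}, who used biharmonic Green functions. On the ball, Aleksandrov \cite{Al} and Rudin showed that classical inner functions are dense in the unit ball of $H^\infty(\B)$. Shimorin's related results on weak approximate spectral synthesis were extended to $m\le3$ in \cite{S2}, and recently to all radial Bergman spaces on the disc by Lin, Lu and Zu \cite{LLZ}. That property concerns subspaces and does not describe limits of inner functions.

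In Section 2 we prove the realization theorem for general kernels. In Section 3 we identify the transfer functions of non-pure tuples. In Section 4 we prove the approximation theorem (Theorem \ref{main}) and discuss its hypotheses.

\sect{\S2\, $K$-inner functions}

Let $H_K$ be a Hilbert space of analytic functions on a domain $\Omega\subset\C^n$ containing $0$, with reproducing kernel $K$. We suppose only that $K(\cdot,0)=1$, that the polynomials form a dense subspace, and that the coordinate functions are multipliers. As in \cite{AEM} we use an orthonormal basis $(\psi_k)_{k\ge0}$ whose linear span is $\C[z]$. We take $\psi_0=1$, so that $\psi_k(0)=0$ for $k\ge1$. The coefficient of $\psi_k$ in $u\in H_K(\E)$ is $(M_{\psi_k}^*u)(0)$.

Let $T\in L(H)^n$ be commuting and let $C\in L(H,\E)$ satisfy
\begin{equation}\label{pair}
\sum_k\psi_k(T)C^*C\psi_k(T)^*\le1_H .
\end{equation}
Then $jy=\sum_k\psi_kC\psi_k(T)^*y$ defines a contraction $j:H\to H_K(\E)$ with $j^*(pe)=p(T)C^*e$ for $p\in\C[z]$, $e\in\E$. Hence $jT_i^*=M_{z_i}^*j$ and $(jy)(0)=Cy$. Conversely, these two relations force the formula for $j$. We call $(T,C)$ a \emph{pure $K$-pair} if equality holds in (\ref{pair}), that is, if $j$ is isometric.

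Put $\mathcal Z_T=\{x\in H^n;\ T_i^*x_l=T_l^*x_i\text{ for all }i,l\}$. For $x\in\mathcal Z_T$ there is a unique conjugate linear map $\C[z]\to H$, $p\mapsto x_p$, with
\[
x_1=0\ \text{ for the constant polynomial }1,\qquad x_{z_ip}=p(T)^*x_i .
\]
Let $\mathcal Z_{T,C}$ consist of all $x\in\mathcal Z_T$ with $\sum_k\|Cx_{\psi_k}\|^2<\infty$. On this space we define
\[
\Theta x=\sum_{k\ge1}\psi_kCx_{\psi_k},\qquad
[x,x']=\sum_{k\ge1}\langle Cx_{\psi_k},Cx'_{\psi_k}\rangle=\langle\Theta x,\Theta x'\rangle .
\]

\begin{lem}\label{cycle}
If $x\in\mathcal Z_{T,C}$, then $M_{z_i}^*\Theta x=jx_i$ for all $i$. Conversely, if $x\in\mathcal Z_T$ and $u\in H_K(\E)$ satisfy $M_{z_i}^*u=jx_i$ for all $i$, then $x\in\mathcal Z_{T,C}$ and $u=u(0)+\Theta x$. In particular, $jy=Cy+\Theta T^*y$ for $y\in H$.
\end{lem}

\proof
The identity $(M_p^*\Theta x)(0)=Cx_p$ holds for $p=\psi_k$ and hence for all $p$. Therefore
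\[
(M_p^*M_{z_i}^*\Theta x)(0)=Cp(T)^*x_i=(M_p^*jx_i)(0),
\]
which proves the first assertion. In the converse situation $M_p^*u=jx_p$ whenever $p(0)=0$. So for $k\ge1$ the coefficient of $\psi_k$ in $u$ is $Cx_{\psi_k}$.
\proofend

\begin{thm}\label{realization}
A function $W:\Omega\to L(\E_*,\E)$ is $K$-inner if and only if $W=D+\Theta B$, where $(T,C)$ is a pure $K$-pair on some Hilbert space $H$ and $B\in L(\E_*,H^n)$, $D\in L(\E_*,\E)$ satisfy $B\E_*\subset\mathcal Z_{T,C}$ and
\begin{equation}\label{forms}
\langle Cy,Dx\rangle+[T^*y,Bx]=0,\qquad \|Dx\|^2+[Bx,Bx]=\|x\|^2
\end{equation}
for $y\in H$, $x\in\E_*$. Up to unitary equivalence of state spaces, the realizations of $W$ correspond bijectively to the closed $M_z^*$-invariant subspaces between
\[
H_W=\bigvee_{\alpha\ne0}M_z^{*\alpha}W\E_*\qquad\text{and}\qquad(W\E_*)^\perp .
\]
In particular, there is exactly one realization with $H=\bigvee_{\alpha,i}T^{*\alpha}B_i\E_*$.
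\end{thm}

\proof
Let $W=D+\Theta B$. By Lemma \ref{cycle} we have $M_{z_i}^*W=jB_i$, and (\ref{forms}) says that $W^*j=0$ and that $W$ is isometric. Thus $H_W\subset jH\subset(W\E_*)^\perp$, and $W$ is $K$-inner. After identifying $H$ with $jH$, the realization is given by
\[
T^*=M_z^*|_H,\qquad B_i=M_{z_i}^*W,\qquad Cu=u(0),\qquad D=W(0).
\]
Conversely, let $W$ be $K$-inner. Then $H_W\perp W\E_*$. For any closed $M_z^*$-invariant space $H$ between $H_W$ and $(W\E_*)^\perp$, the displayed formulas define a pure $K$-pair for which $j$ is the inclusion. Clearly $B\E_*\subset\mathcal Z_T$. Lemma \ref{cycle} gives $B\E_*\subset\mathcal Z_{T,C}$ and $W=D+\Theta B$, and (\ref{forms}) follows.
\proofend

In the two most important cases the form $[\cdot,\cdot]$ can be computed explicitly.

\begin{cor}\label{explicit}
{\rm (a)} Let $K(z,w)=\sum_ka_k\langle z,w\rangle^k$ on $\B$ with $a_0=1$, $a_k>0$ and $\sup_ka_k/a_{k+1}<\infty$. Then the sum in {\rm(\ref{pair})} equals $\sum_ka_k\sigma_T^k(C^*C)$, and
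\[
(\Theta x)(z)=\sum_{k\ge0}a_{k+1}C(ZT^*)^kZx,\qquad
[x,x]=\sum_i\sum_{k\ge0}a_{k+1}\langle\sigma_T^k(C^*C)x_i,x_i\rangle .
\]
If $\inf_ka_k/a_{k+1}>0$, then $\mathcal Z_{T,C}=\mathcal Z_T$.

{\rm (b)} Suppose that homogeneous polynomials of different degrees are orthogonal in $H_K$ and that $1/K=1-\sum_{i,l}z_i\,g_{il}(z,\bar w)\,\bar w_l$ with polynomials $g_{il}$. Define $g_{il}(T)$ by substituting $T^\alpha T^{*\beta}$ for $z^\alpha\bar w^\beta$. Then, for every pure $K$-pair, $\mathcal Z_{T,C}=\mathcal Z_T$ and $[x,x']=\sum_{i,l}\langle g_{il}(T)x_l,x'_i\rangle$.
\end{cor}

\proof
(a) Use the basis $(a_{|\alpha|}\gamma_\alpha)^{1/2}z^\alpha$, where $\gamma_\alpha=|\alpha|!/\alpha!$, and the identity $\gamma_\alpha=\sum_{i:\,\alpha_i\ge1}\gamma_{\alpha-\mathbf e_i}$ for $\alpha\neq0$. The last assertion follows from (\ref{pair}).

(b) Testing on kernel functions shows that $\sum_{i,l}M_{z_i}g_{il}(M_z)M_{z_l}^*$ is the projection onto the functions vanishing at $0$. Choose the $\psi_k$ homogeneous. For $x\in\mathcal Z_T$, let $u_L$ be the sum of the terms of degree at most $L$ in the series for $\Theta x$. As in Lemma \ref{cycle}, $M_{z_i}^*u_L$ is the part of $jx_i$ of degree less than $L$. Hence
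\[
\|u_L\|^2\to\sum_{i,l}\langle g_{il}(M_z)jx_l,jx_i\rangle=\sum_{i,l}\langle g_{il}(T)x_l,x_i\rangle ,
\]
and polarization completes the proof.
\proofend

Under the hypotheses of \cite{ET}, the operator $(1/K)(M_z)$ is the projection onto the constants. By compression, the pure $K$-pairs are then the pure $K$-contractions of \cite{ET} together with a factorization $C^*C=(1/K)(T)$. So Theorem \ref{realization} contains the realization theorems of \cite{E,ET}. Part (a) also covers kernels with zeros, such as $(1+2\langle z,w\rangle)/(1-\langle z,w\rangle)$. Part (b) covers the kernels $\prod_i(1-z_i\bar w_i)^{-m_i}$ on the polydisc, for positive integers $m_i$, and the Bergman kernels of bounded symmetric domains.

\sect{\S3\, $K$-subextremal functions}

From now on $K(z,w)=\sum_ka_k\langle z,w\rangle^k$ on $\B$, where $a_0=1$, $a_k>0$ and $a_k/a_{k+1}\to1$. Such kernels are called regular.

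A \emph{$K$-colligation} consists of a commuting tuple $T\in L(H)^n$ and bounded operators $B:\E_*\to H^n$, $C:H\to\E$, $D:\E_*\to\E$ such that
\begin{align*}
&\text{(K1)}\quad R=1-\textstyle\sum_ka_k\sigma_T^k(C^*C)\ \text{ satisfies }R\ge0\text{ and }\sigma_T(R)=R,\\
&\text{(K2)}\quad D^*C+B^*(\oplus\Delta_T)T^*=0,\\
&\text{(K3)}\quad D^*D+B^*(\oplus\Delta_T)B=1,\\
&\text{(K4)}\quad T_i^*B_l=T_l^*B_i\quad\text{for all }i,l.
\end{align*}
Here $\Delta_T=R+\sum_ka_{k+1}\sigma_T^k(C^*C)$, and the series converge strongly. The transfer function is
\[
W(z)=D+\sum_{k\ge0}a_{k+1}C(ZT^*)^kZB .
\]
The case $R=0$ is that of Theorem \ref{realization}.

Adapting a term from \cite{S1}, we call $W:\E_*\to H_K(\E)$ \emph{$K$-subextremal} if there is a positive $L(\E_*)$-valued measure $\mu$ on $\Sp$ with
\begin{equation}\label{sub}
W^*M_pW+\int p\,d\mu=p(0)1_{\E_*}\qquad(p\in\C[z]).
\end{equation}

\begin{thm}\label{nonpure}
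The transfer functions of $K$-colligations are precisely the $K$-subextremal functions.
\end{thm}

\proof
Assume (K1). The formula $V_iR^{1/2}=R^{1/2}T_i^*$ defines commuting operators on $\overline{R^{1/2}H}$ with $\sum_iV_i^*V_i=1$. By a theorem of Athavale \cite{At}, every such tuple extends to a spherical unitary. Thus there are a spherical unitary $U\in L(\mathcal K)^n$ and an operator $J:H\to\mathcal K$ with $J^*J=R$ and $JT_i^*=U_i^*J$.

Put $\hat M=M_z\oplus U$ and $\hat\jmath=(j,J)$. Then $\hat\jmath$ is an isometry. For $x\in\mathcal Z_T$ put $\hat\Theta x=(\Theta x,\sum_iU_iJx_i)$. Since
\[
U_l^*\sum_iU_iJx_i=\sum_iU_iU_i^*Jx_l=Jx_l,
\]
Lemma \ref{cycle} and Corollary \ref{explicit} give
\[
\hat M_l^*\hat\Theta x=\hat\jmath x_l,\qquad \hat\jmath y=(Cy,0)+\hat\Theta T^*y,\qquad
\langle\hat\Theta x,\hat\Theta x'\rangle=\sum_i\langle\Delta_Tx_i,x_i'\rangle .
\]
Assume also (K4), and set $\hat W=(D,0)+\hat\Theta B=(W,Y)$. Then (K2) means $\hat W^*\hat\jmath=0$, and (K3) means that $\hat W$ is isometric. Together they imply $\hat W^*p(\hat M)\hat W=p(0)1$. This is (\ref{sub}), with $\mu$ obtained by compressing the spectral measure of $U$ by $Y$.

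Conversely, assume (\ref{sub}). By Naimark's theorem $\int p\,d\mu=Y^*p(U)Y$ for a spherical unitary $U$ and a bounded operator $Y$. Put $\hat M=M_z\oplus U$ and $\hat W=(W,Y)$. Then $\hat W$ is an isometry whose range is orthogonal to $H=\bigvee_{\alpha\ne0}\hat M^{*\alpha}\hat W\E_*$. Define
\[
T^*=\hat M^*|_H,\qquad B_i=\hat M_i^*\hat W,\qquad C(u,v)=u(0),\qquad D=W(0).
\]
Then $j$ is the first coordinate projection. If $J$ denotes the second, then $R=J^*J$, so (K1) holds. Condition (K4) is clear. The operators $\hat W$ and $(D,0)+\hat\Theta B$ agree after applying any $\hat M_l^*$, and their first components agree at $0$. Hence they are equal, and (K2), (K3) follow.
\proofend

Let us specialize to $K=K_m$ with $m$ a positive integer. Suppose that an isometry $(j,J)$ intertwines $T^*$ with $(M_z\oplus U)^*$, and put $Cy=(jy)(0)$. For $1\le k\le m$ we have $\Delta_T^{(k)}=j^*\Delta_{M_z}^{(k)}j$. The operator $\Delta_{M_z}^{(k)}$ has the kernel $K_{m-k}$, so it is positive, and $\Delta_T^{(m)}=C^*C$. Moreover $R=J^*J$.

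Such an isometry exists if (K1) holds, by the preceding proof, and also if $T$ is an $m$-hypercontraction, by \cite{MV}. Hence (K1) holds if and only if $T$ is an $m$-hypercontraction and $C^*C=\Delta_T^{(m)}$. The identity $\sum_ka_{k+1}t^k=\sum_{k=1}^m(1-t)^{-k}$ then gives $\Delta_T=\sum_{k<m}\Delta_T^{(k)}$. Thus the $K_m$-colligations are the solutions of (\ref{KIm}) with an arbitrary $m$-hypercontraction $T$, and their transfer functions are given by (\ref{Wm}).

We say that $W$ is the \emph{limit} of a net $(V_\nu)$ if $V_\nu(z)x\to W(z)x$ in norm for all $z\in\B$ and $x\in\E_*$. For $K$-inner $V_\nu$ the convergence is then locally uniform in $z$.

\begin{lem}\label{closed}
Every limit $W$ of $K$-inner functions $V_\nu$ is $K$-subextremal.
\end{lem}

\proof
Clearly $W:\E_*\to H_K(\E)$ is a contraction. By \cite{GHX}, the unital $C^*$-algebra $\mathcal T$ generated by $M_z\in L(H_K)^n$ contains the compact operators, and the quotient is $C(\Sp)$, with $M_{z_i}$ corresponding to $z_i$. Let $\Psi$ be a cluster point, in the pointwise weak operator topology, of the positive unital maps $X\mapsto V_\nu^*(X\otimes1)V_\nu$ on $\mathcal T$. Then $\Psi(M_p)=p(0)1$.

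Put $\Psi_0(X)=W^*(X\otimes1)W$. The maps $\Psi$ and $\Psi_0$ agree on the rank-one operators formed from kernel functions, and hence on all compact operators. If $X\ge0$ and $P$ is a finite-rank projection, then $\Psi(X)\ge\Psi_0(X^{1/2}PX^{1/2})$. Letting $P\uparrow1$ gives $\Psi(X)\ge\Psi_0(X)$. So $\Psi-\Psi_0$ induces a positive map on $C(\Sp)$, which is the required measure.
\proofend

\sect{\S4\, Approximation}

To prove the converse of Lemma \ref{closed} we assume, in addition to regularity, that there is a constant $c$ with
\begin{equation}\label{doubling}
a_k\le c\,a_l\qquad(k\le l\le2k).
\end{equation}
This holds if $(a_k)$ is nondecreasing, with no restriction on its growth. It also holds if $a_k$ is comparable to $(k+1)^s$ for some real $s$.

We write $u_k$ for the homogeneous parts of a function $u$, and $u^{(r)}(z)=u(rz)$. With respect to normalized surface measure,
\[
\|u\|^2=\sum_kb_k\|u_k\|_{L^2(\Sp)}^2,\qquad b_k=\binom{n+k-1}{k}\Big/a_k .
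\]
Let $\mathcal F\subset H_K(\E)$ be the linear span of the functions $\bar\partial_w^\alpha K(\cdot,w)e$ with $w\in\B$, $\alpha\in\mathbb N^n$, $e\in\E$. We call a $K$-inner function $V$ \emph{elementary} if $\dim\E_*<\infty$ and $V\E_*\subset\mathcal F$. In this case the state space $H_V$ is finite-dimensional. For $K=K_m$ such a function is rational and has no poles on $\overline\B$. On the disc, the scalar elementary functions are the analogues of finite Blaschke products studied in \cite{FL}.

The quadratic equation for inner functions is hard to solve directly, so we replace it by a bilinear one. Bounded operators $F,G:\E_*\to H_K(\E)$ form a \emph{dual pair} if $G^*M_pF=p(0)1$ for all $p\in\C[z]$.

\begin{lem}\label{perturb}
Let $(F,G)$ be a dual pair with $\|F-G\|\le\eps$, where $0<\eps<1/3$. Then there is a $K$-inner function $V$ with $\|V-F\|\le5\eps$. One can choose $V$ elementary if $\E_*$ and $\E$ are finite-dimensional, $F(0)$ is injective, and $G$ is analytic near $\overline\B$.
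\end{lem}

\proof
From $\langle Fx,Gx\rangle=\|x\|^2$ we get
\begin{equation}\label{near}
\big|\,\|Fx\|-\|x\|\,\big|\le\eps\|x\| .
\end{equation}
Let $\mathcal I$ be the span of the functions $pFx$ with $p(0)=0$ and $x\in\E_*$. Let $G'$ be any operator with $\|G'-G\|\le\eps$ and range orthogonal to $\mathcal I$, for instance $G'=G$. The $M_z^*$-invariant space $H=\bigvee_{\alpha\ne0}M_z^{*\alpha}G'\E_*$ is orthogonal to $F\E_*$. Hence $V_0=(1-P_H)G'$ satisfies $\|V_0-F\|\le2\eps$. For $\alpha\ne0$ we have $M_z^{*\alpha}V_0\E_*\subset H\perp V_0\E_*$. By (\ref{near}), $\|(V_0^*V_0)^{1/2}-1\|\le3\eps$. So $V=V_0(V_0^*V_0)^{-1/2}$ has the required properties.

If $\dim\E_*<\infty$ and $G'\E_*\subset\mathcal F$, then $H\subset\mathcal F$ and $V$ is elementary. Under the additional hypotheses it therefore suffices to show that $G\E_*$ lies in the closure of $\mathcal F\cap\mathcal I^\perp$.

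Let $u\perp\mathcal F\cap\mathcal I^\perp$. Every linear functional on finite jets at a point $w\in\B$ is represented by an element of $\mathcal F$. Hence every finite jet of $u$ at $w$ is the jet of an element of $\mathcal I$. By Krull's intersection theorem, the germ of $u$ at $w$ lies in the $\mathcal O_w$-module generated by $\mathcal I$. Thus locally $u=F\varphi$ with $\varphi$ analytic, and $\varphi(0)=0$ for the solution near $0$. Since $F(z)$ is injective on a dense open set, the local solutions combine to a function $\varphi\in\mathcal O(\B,\E_*)$.

The parts $G_k$ decay geometrically and $b_k^{1/k}\to1$. Hence $G^*v=\sum_kb_k\int_\Sp G_k^*v_k$ depends continuously on $v$ under locally uniform convergence. Approximating $\varphi$ by its Taylor polynomials, we obtain $G^*u=0$.
\proofend

The next estimate lets us reduce the problem to polynomials. We write $\|p\|_\infty$ for the supremum over $\B$.

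\begin{lem}\label{tail}
There is a constant $c_0$ such that $\|p^{(r)}u\|\le c_0\|p\|_\infty\|u\|$ whenever $L\ge1$, $r=\exp(-1/L)$, $p\in\C[z]$, and $u\in H_K(\E)$ satisfies $u_k=0$ for $k<L$.
\end{lem}

\proof
Let $\|p\|_\infty=1$. By (\ref{doubling}), $b_l\le c_1b_k$ for $k\le l\le2k$, where $c_1=2^{n-1}c$. Let $P_\nu$ be the projection onto the degrees in $I_\nu=[2^\nu L,2^{\nu+1}L)$, and let $v=P_\nu v$.

For $i\ge1$, the identity $(p^{(r)}v)_l=r^l(p\,v^{(1/r)})_l$ gives
\[
\|P_{\nu+i}(p^{(r)}v)\|_{L^2(\Sp)}\le\exp(2^{\nu+1}-2^{\nu+i})\|v\|_{L^2(\Sp)}\le\exp(2-2^i)\|v\|_{L^2(\Sp)} .
\]
Since $b_l\le c_1^{i+1}b_k$ for $k\in I_\nu$ and $l\in I_{\nu+i}$, it follows that
\[
\|P_{\nu+i}M_{p^{(r)}}P_\nu\|\le c_1^{(i+1)/2}\exp(2-2^i).
\]
This bound also holds for $i=0$. Indeed, for every $q$,
\[
\sum_{l\le q}\|(p^{(r)}v)_l\|_{L^2(\Sp)}^2\le\sum_{l\le q}\|v_l\|_{L^2(\Sp)}^2 .
\]
Sum by parts against the nonincreasing weights $\tilde b_l=\max\{b_q;\ q\in I_\nu,\ q\ge l\}$, which satisfy $b_l\le\tilde b_l\le c_1b_l$ on $I_\nu$. This gives $\|P_\nu(p^{(r)}v)\|^2\le c_1\|v\|^2$.

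For fixed $i$, the norm of $\sum_\nu P_{\nu+i}M_{p^{(r)}}P_\nu$ is the supremum of the norms of its terms. Summing over $i$ completes the proof.
\proofend

Until the end of the proof of Lemma \ref{bounded}, let $1\le d=\dim\E_*<\infty$, and give operators defined on $\E_*$ the Hilbert--Schmidt norm.

The letter $\Gamma$ denotes a finite union of distinct circles $\T\zeta\subset\Sp$, each with a fixed base point $\zeta$ and parametrized by $\omega\mapsto\omega\zeta$. Let $\tau$ be the sum of their normalized arc length measures and $\|\cdot\|_2$ the norm of $L^2(\tau)$. A triple $(f,h,\lambda)$ is \emph{admissible} if $f,h$ are $L(\E_*,\E)$-valued polynomials, $\lambda:\Gamma\to L(\E_*)$ is a trigonometric polynomial on each circle, and
\[
h^*M_pf+\int p\lambda\,d\tau=p(0)1\qquad(p\in\C[z]).
\]

\begin{lem}\label{circles}
Let $W$ be $K$-subextremal and $\eps>0$. Then there are a set $\Gamma$, an admissible triple $(f,h,\lambda)$, and a continuous function $A:\Gamma\to L(\E_*)$ with positive invertible values, such that
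\[
\|f-W\|<\eps,\qquad\|h-W\|<\eps,\qquad\|A^{1/2}-A^{-1/2}\lambda^*\|_2<\eps .
\]
If $d\le\dim\E$, one can arrange that $f(z)$ is injective for $z\in\Gamma\cup\{0\}$.
\end{lem}

\proof
For $r=\exp(-1/L)$ put
\[
f=\sum_{k<L}r^{-k}W_k,\qquad h=W^{(r)},\qquad W'=\sum_{k\ge L}W_k .
\]
As $L\to\infty$, we have $f,h\to W$ and $W'\to0$ by dominated convergence. For homogeneous $p$, and hence for all $p$, equation (\ref{sub}) gives
\[
\Lambda(p):=p(0)1-h^*M_pf=\int p^{(r)}d\mu+W'^*M_{p^{(r)}}W' .
\]
By Lemma \ref{tail}, the last term has norm at most $c_0\|W'\|^2\|p\|_\infty$.

Fix a large $L$ and replace $h$ by its Taylor polynomial of a high degree $q_0$. This changes $\Lambda(p)$ by at most $\|p\|_\infty\|f\|_{L^2(\Sp)}\sum_{k>q_0}b_k^{1/2}r^k\|W_k\|$. By the Hahn--Banach theorem we now have
\[
\Lambda(p)=\int p\,d\mu_0+\int p\,d\mu_1
\]
with $L(\E_*)$-valued measures on $\overline\B$, where $\mu_0\ge0$ and the total variation of $\mu_1$ is as small as we please.

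Say that a linear map $\C[z]\to L(\E_*)$ has degree at most $q$ if it annihilates all homogeneous polynomials of higher degree. Thus $\Lambda$ has degree at most $q_0$. For each $q$ fix finitely many circles such that no nonzero homogeneous polynomial of degree at most $q$ vanishes on all of them. Every map of degree at most $q$ is then integration against a trigonometric polynomial on these circles, which can be chosen to depend linearly on the map. In particular, for fixed $q$, small maps have small densities.

Let $p^{[q]}=\sum_{k<q}(1-k/q)p_k$. For large $q$, the map $p\mapsto\Lambda(p-p^{[q]})$ is small and has degree at most $q_0$. Fix such a $q$. Partition $\overline\B$ into small sets and concentrate the mass of $\mu_0$ and $\mu_1$ on each set at one point. This preserves positivity, does not increase total variation, and changes $p\mapsto\Lambda(p^{[q]})$ by a small map of degree at most $q$. For $0\le s\le1$ and $\zeta\in\Sp$, the functional $p\mapsto p^{[q]}(s\zeta)$ is integration over $\T\zeta$ against a Fej\'er mean of a Poisson kernel. This is a nonnegative trigonometric polynomial of integral $1$.

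Let $\Gamma$ be the union of all circles used. We have obtained an admissible triple with $\lambda=\lambda_0+\lambda_1$, where $\lambda_0\ge0$ and $\int\|\lambda_1\|\,d\tau$ is as small as we please.

Let $d\le\dim\E$. Adding a small multiple of an isometry to $f$ makes $f(0)$ injective. Then $f$ fails to be injective at only finitely many points of each line $\C\zeta$. So we can replace $f$ by $f^{(s)}$, with $s$ near $1$, to make it injective on $\Gamma$. These steps change $\Lambda$ by an arbitrarily small map of degree at most $q_0$, which we include in $\lambda_1$.

Finally choose a continuous function $\eta>\|\lambda_1\|$ with small integral, and put $A=\lambda_0+\eta1$. Then $\|A^{-1/2}(A-\lambda^*)\|^2\le4d\eta$ pointwise.
\proofend

It remains to absorb the density $\lambda$ into terms of high degree. For $\phi\in L^2(\tau)$ with Fourier coefficients $\hat\phi_\zeta(s)$ on $\T\zeta$, put
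\[
\kappa\phi=\sum_\zeta\sum_{s\ge0}a_s\langle\cdot,\zeta\rangle^s\hat\phi_\zeta(s).
\]
If $\phi$ is real-analytic, then $\kappa\phi$ is analytic near $\overline\B$, and $(\kappa\phi)^*u=\int\phi^*u\,d\tau$ for polynomials $u$. The functions $e_k^\zeta=a_k^{1/2}\langle\cdot,\zeta\rangle^k$ are unit vectors; we put $e_k^\zeta=0$ for $k<0$. They satisfy
\begin{equation}\label{peak}
\langle e_k^\zeta,e_k^{\zeta'}\rangle=\langle\zeta',\zeta\rangle^k,\qquad
\lim_{k\to\infty}\|z_ie_k^\zeta-\zeta_ie_{k+1}^\zeta\|=0 .
\end{equation}
By unitary invariance it suffices to check the limit for $\zeta=(1,0,\dots,0)$. There it follows from regularity and from $\|z_2e_k^\zeta\|^2=a_k/((k+1)a_{k+1})$.

Suppose first that $\sup_ka_k=\infty$. For $0<\theta<1$ choose $N$ maximizing $a_N\theta^N$. As $\theta\uparrow1$, we have $a_N\theta^N\to\infty$ and $N\to\infty$, and always
\begin{equation}\label{maxterm}
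a_k\le a_N\theta^{N-k}\qquad(k\ge0).
\end{equation}
In this case all limits in $N$ are taken along these values.

Choose homogeneous polynomials $q_\zeta$ with $q_\zeta(\zeta)=1$ that vanish on the other circles of $\Gamma$. For a trigonometric polynomial $\chi$ on $\Gamma$ and large $N$, define
\[
\Pi_N\chi=a_N^{1/2}\sum_\zeta\sum_sq_\zeta\,\langle\cdot,\zeta\rangle^{N+s-\deg q_\zeta}\hat\chi_\zeta(s).
\]
This polynomial vanishes to order $N-O(1)$ at $0$ and equals $a_N^{1/2}\omega^N\chi$ on $\Gamma$. For real-analytic $\ell$ we have
\begin{equation}\label{high}
\|\Pi_N\chi-\kappa(a_N^{-1/2}\omega^N\ell)\|\to\|\chi-\ell\|_2 .
\end{equation}
Indeed, $\Pi_N\chi=\sum_{\zeta,s}e_{N+s}^\zeta\hat\chi_\zeta(s)+o(1)$ by (\ref{peak}). The second term equals $\sum_{\zeta,s}(a_{N+s}/a_N)^{1/2}e_{N+s}^\zeta\hat\ell_\zeta(s)$. So (\ref{high}) follows from (\ref{peak}), (\ref{maxterm}) and dominated convergence. Perturbations by normalized monomials of high degree are also used, on the disc, in \cite{LLZ}.

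\begin{lem}\label{unbounded}
Let $\sup_ka_k=\infty$ and $d\le\dim\E<\infty$, and let $f,h,\lambda,A,\eps$ be as in Lemma \ref{circles}. Then there are dual pairs $(F_N,G_N)$, analytic near $\overline\B$, such that $F_N(0)=f(0)$, $F_N\to f$ weakly, and $\limsup\|F_N-G_N\|\le3\eps$.
\end{lem}

\proof
Fix an isometry $\iota:\E_*\to\E$. Choose a trigonometric polynomial $\chi$ with positive invertible values, so close to $A^{1/2}$ that $\|\chi-\chi^{-1}\lambda^*\|_2<\eps$. Put $F_N=f+\Pi_N(\iota\chi)$. For large $N$, the function $\iota^*F_N=\iota^*f+a_N^{1/2}\omega^N\chi$ is invertible on $\Gamma$. Define
\[
\ell=\big(\lambda(\iota^*F_N)^{-1}\iota^*\big)^*,\qquad G_N=h+\kappa\ell .
\]
Then $\ell^*F_N=\lambda$ on $\Gamma$, and $h^*M_p(F_N-f)=0$ for large $N$ by degree. Hence $(F_N,G_N)$ is a dual pair.

The Neumann series gives
\[
\ell=\sum_{i\ge1}a_N^{-i/2}\omega^{Ni}\ell_i,\qquad \ell_i^*=\lambda(-\chi^{-1}\iota^*f)^{i-1}\chi^{-1}\iota^* .
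\]
The factors are real-analytic, and the norm $\sum_{\zeta,s}\theta_0^{-|s|}\|\hat\phi_\zeta(s)\|$ is submultiplicative. So there are $\theta_0<1$ and $c_2$ such that $\ell_i$ has norm at most $c_2^i$ in this sense. By (\ref{maxterm}),
\[
a_N^{-i}a_{Ni+s}\le(a_N\theta^N)^{1-i}\theta^{-s}.
\]
For $\theta\ge\theta_0$, the $i$-th term of $\kappa\ell$ therefore has norm at most $c_2^i(a_N\theta^N)^{(1-i)/2}$. The sum over $i\ge2$ tends to $0$. Since $\ell_1=\iota\chi^{-1}\lambda^*$ and $\|f-h\|<2\eps$, the assertion follows from (\ref{high}).
\proofend

Now suppose that $a=\sup_ka_k<\infty$ and $\sum_ka_k=\infty$. This includes the Drury--Arveson and Dirichlet spaces. Here we place many zeros close to $\Gamma$. The construction is suggested by the homogenization of perforated domains \cite{CM}, where many small obstacles act in the limit like a measure.

By (\ref{doubling}),
\begin{equation}\label{between}
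c^{-1}a_{Ni}\le a_{Ni+s}\le c\,a_{N(i+1)}\qquad(i\ge1,\ 0\le s\le N).
\end{equation}
Hence $\sum_{i\ge1}a_{Ni}=\infty$ for every $N$. Given $t>0$, we can therefore define $\rho=\rho(N,t)\in(0,1)$ by
\[
\sum_{i\ge1}a_{Ni}\rho^{2Ni}=1/t .
\]
Let $\T_N$ be the group of $N$-th roots of unity with normalized counting measure. For a base point $\zeta$ define $S:H_K\to L^2(\T_N)$ by $(Su)(\omega)=u(\rho\omega\zeta)$. With congruences taken modulo $N$, we have $S^*\omega^s=\sum_{k\equiv s}a_k^{1/2}\rho^ke_k^\zeta$. Define $X:L^2(\T_N)\to H_K$ by
\[
X\omega^s=\sum_{k\equiv s}\beta_ka_k^{1/2}\rho^ke_k^\zeta,\qquad\beta_k=\min(1,k/N).
\]
Functions on $\T\zeta$ are regarded as elements of $L^2(\T_N)$ by restriction. Both operators act on vector-valued functions in the obvious way. Primes refer to a second choice $(\zeta',t')$.

\begin{lem}\label{sampling}
As $N\to\infty$, the following hold.

{\rm (a)} $\rho\to1$, and $S$, $X$, $(SX)^{-1}$ remain bounded.

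{\rm (b)} For piecewise continuous $\phi$ on $\T\zeta$ and $p\in\C[z]$, we have $X\phi\to0$ weakly, $\|X\phi\|^2\to\|\phi\|_2^2/t$, and
\[
SX\phi=\phi/t+o(1),\qquad S^*\phi=X\phi+\kappa\phi+o(1),\qquad pX\phi=X(p\phi)+o(1).
\]

{\rm (c)} If $I\subset\T\zeta$ and $I'\subset\T\zeta'$ are disjoint closed arcs, then $1_{I'}S'X(SX)^{-1}1_I$ and $1_{I'}X'^*X1_I$ tend to $0$ in norm.
\end{lem}

\proof
From $a_k\le a$ we get $\rho^{2N}\ge1/(1+at)$. By (\ref{between}), for every $s$,
\[
\frac{\rho^{2N}}{ct}\le\sum_{k\equiv s,\ k\ge N}a_k\rho^{2k}\le\frac{c}{t\rho^{2N}} .
\]
There is only one further term, with $k<N$, and it is at most $a$. Since the images of the basis vectors $\omega^s$ under $S^*$, and under $X$, are orthogonal, (a) follows.

The operators $S'X$ and $X'^*X$ are diagonal in the basis $(\omega^s)$, with eigenvalues
\[
\sum_{k\equiv s}\beta_k^ia_k(\rho\rho')^k\langle\zeta',\zeta\rangle^k\qquad(i=1\text{ and }i=2\text{, respectively}).
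\]
For different circles these are $O(1/N)$, which proves (c) in that case.

Let $\zeta=\zeta'$. We have $\beta_0=0$, $|\beta_{k+1}-\beta_k|\le1/N$, and $\sup_k\beta_k\eta_k\to0$ for every null sequence $\eta_k\ge0$. By regularity,
\[
\sup_k\big|\beta_{k+1}^i\rho\rho'a_{k+1}/a_k-\beta_k^i\big|\to0 .
\]
The sums $\sum_{k\equiv s}a_k(\rho\rho')^k$ are bounded by the Cauchy--Schwarz inequality. So cyclically consecutive eigenvalues differ by $o(1)$, uniformly in $s$. Thus $S'X$, $X'^*X$ and $(SX)^{-1}$ commute asymptotically in norm with multiplication by $\omega$, and hence with multiplication by any continuous function. A function equal to $1$ on $I$ and $0$ on $I'$ gives (c).

By (a) and the convergence of Riemann sums, it suffices to prove (b) for $\phi=\omega^s$ with $s$ fixed. Each Taylor coefficient of $X\omega^s$ tends to $0$. The eigenvalues of $SX$ and $X^*X$ at $s=0$ equal $1/t$, so those at $s$ tend to $1/t$. If $s\ge0$, then
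\[
(S^*-X)\omega^s=(1-s/N)a_s^{1/2}\rho^se_s^\zeta\to\kappa\omega^s .
\]
If $s<0$, this difference has norm at most $a^{1/2}|s|/N$. Finally, by (\ref{peak}) and the above properties of $\beta_k$, the part of degree $k+1$ of $z_iX\omega^s-\zeta_iX\omega^{s+1}$ has norm $o(1)a_k^{1/2}\rho^k$, uniformly in $k\equiv s$. This gives the last formula in (b).
\proofend

\begin{lem}\label{bounded}
If $\sup_ka_k<\infty$ and $\sum_ka_k=\infty$, then the conclusion of Lemma \ref{unbounded} holds with $(3+\sqrt d)\eps$ in place of $3\eps$.
\end{lem}

\proof
Near $\Gamma$ put $|f|=(f^*f)^{1/2}$ and $g=f(f^*f)^{-1}$, so that $g^*f=1$. At a given point of $\Gamma$ write $|f|^{-1}A|f|^{-1}=\sum_{i=1}^dt_iP_i$, with $t_i>0$ and mutually orthogonal rank-one projections $P_i$. The idempotents $Q_i=|f|^{-1}P_i|f|$ annihilate each other and have sum $1$. At this point,
\[
\phi_i:=t_i^{1/2}fQ_i-t_i^{-1/2}gQ_i^*\lambda^*=t_i^{-1/2}f|f|^{-1}P_i|f|^{-1}(A-\lambda^*).
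\]
Since $f|f|^{-1}$ is isometric, $\sum_i\|\phi_i\|^2=\|A^{-1/2}(A-\lambda^*)\|^2$.

The quantities $t_i$, $t_i^{-1}$, $Q_i$ are bounded on $\Gamma$. Partition $\Gamma$ into short arcs $I$, and on each arc freeze $t_i$ and $Q_i$ at their values at one point. We index the resulting data by $l=(I,i)$ and write $I_l=I$. Thus $\phi_l=t_l^{1/2}fQ_l-t_l^{-1/2}gQ_l^*\lambda^*$ on $I_l$. By uniform continuity, a fine enough partition gives
\begin{equation}\label{frozen}
\sum_l\|1_{I_l}\phi_l\|_2^2<\eps^2 .
\end{equation}
Since $(a_k)$ is bounded, $\kappa$ is bounded on $L^2(\tau)$. So we can shrink the arcs to disjoint closed arcs such that the remaining set $\Gamma_0\subset\Gamma$ satisfies $\|\kappa(1_{\Gamma_0}g\lambda^*)\|<\eps$.

Let $\rho_l,S_l,X_l$ belong to $t_l$ and to the circle containing $I_l$. Let $\mathcal Y_l$ be the space of $Q_l\E_*$-valued functions on $\T_N$ supported in $I_l$. Define
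\begin{align*}
&\mathcal S:H_K(\E_*)\to\textstyle\bigoplus_l\mathcal Y_l, &&\mathcal Sv=(1_{I_l}Q_lS_lv)_l,\\
&\mathcal R:\textstyle\bigoplus_l\mathcal Y_l\to H_K(\E_*), &&\mathcal R(y_l)=\textstyle\sum_lX_l(S_lX_l)^{-1}y_l .
\end{align*}
The diagonal entries of $\mathcal{SR}$ are identities. The entries for different indices on the same arc vanish, and the others tend to $0$ by Lemma \ref{sampling}(c). Hence $\mathcal{SR}=1+o(1)$.

Write $\mathbf 1:\E_*\to H_K(\E_*)$ for the embedding as constants, and put
\[
\Phi=\mathbf 1-\mathcal R(\mathcal{SR})^{-1}\mathcal S\mathbf 1 .
\]
Then $\Phi$ is analytic near $\overline\B$, $\Phi(0)=1$, and $\mathcal S\Phi=0$. By Lemma \ref{sampling},
\[
\Phi=\mathbf 1-\sum_lt_lX_l(1_{I_l}Q_l)+o(1).
\]
Now define
\[
F_N=f\Phi,\qquad G_N=h+\kappa(g\lambda^*)-\sum_lS_l^*\big(1_{I_l}\,g^{(\rho_l)}Q_l^*\lambda^*\big).
\]
These functions are analytic near $\overline\B$, with $F_N(0)=f(0)$ and $F_N\to f$ weakly.

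By admissibility, $(h+\kappa(g\lambda^*))^*(fv)=v(0)$ for $\E_*$-valued polynomials $v$, and hence for all $v\in H_K(\E_*)$. The $l$-th term of the sum in $G_N$ contributes to $G_N^*M_pF_N$ the negative of
\[
\frac1N\sum_{\omega\in\T_N,\ \omega\zeta\in I_l}p(\rho_l\omega\zeta)\,\lambda(\omega\zeta)\,Q_l\Phi(\rho_l\omega\zeta),
\]
which vanishes because $\mathcal S\Phi=0$. So $(F_N,G_N)$ is a dual pair.

The operators $Q_l^*$ belonging to one arc have sum $1$. Therefore Lemma \ref{sampling}(b) gives
\[
F_N-G_N=f-h-\kappa(1_{\Gamma_0}g\lambda^*)-\sum_lt_l^{1/2}X_l(1_{I_l}\phi_l)+o(1).
\]
In the last sum, the terms from different arcs are asymptotically orthogonal, and each arc carries $d$ terms. By (\ref{frozen}) and Lemma \ref{sampling}(b), the upper limit of its norm is at most $\sqrt d\,\eps$.
\proofend

For unbounded $(a_k)$ the dimension condition can be removed by an iteration of the type introduced by Brown \cite{Br} and developed in \cite{ABFP}. We return to operator norms.

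\begin{lem}\label{iteration}
Let $\sup_ka_k=\infty$, let $\E_*$ be separable, and let $\E\ne0$. Then every $K$-subextremal $W:\E_*\to H_K(\E)$ is a limit of $K$-inner functions.
\end{lem}

\proof
We first describe one step. Let $(f,h,\lambda)$ be admissible on a finite-dimensional space $\E'$, let $\chi,\ell:\Gamma\to L(\E')$ be continuous, and let $\delta>0$. We claim that there is an admissible triple $(f+F',h+G',\lambda')$ such that $F'$ and $G'$ vanish to any prescribed order at $0$, $\|\lambda'-(\lambda-\ell^*\chi)\|_\infty<\delta$, and, for unit vectors $x$,
\[
\|F'x\|\le\|\chi x\|_2+\delta,\quad\|G'x\|\le\|\ell x\|_2+\delta,\quad\|(F'-G')x\|\le\|(\chi-\ell)x\|_2+\delta .
\]
We may assume that $\chi$ and $\ell$ are trigonometric polynomials. Fix a unit vector $e\in\E$ and an orthonormal basis $(x_i)$ of $\E'$. Put $\chi_i=\langle\chi\,\cdot,x_i\rangle e$ and $\ell_i=\langle\ell\,\cdot,x_i\rangle e$, so that $\sum_i\ell_i^*\chi_i=\ell^*\chi$. Add $\Pi_N\chi_i$ to $f$ and $\kappa(a_N^{-1/2}\omega^N\ell_i)$ to $h$. For large $N$ the triple remains admissible if we subtract
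\[
\ell_i^*\chi_i+a_N^{-1/2}\bar\omega^N\ell_i^*f
\]
from $\lambda$. Do this successively for all $i$, choosing $N$ so large each time that the increments for different $i$ occupy disjoint sets of degrees. Since $a_N\to\infty$, the claim follows from (\ref{high}).

Let $\E_0\subset\E_1\subset\dots$ be finite-dimensional subspaces with dense union in $\E_*$, where $\E_0\neq0$ is arbitrary. Let $\eps>0$ be small, and let $(f,h,\lambda)$, $A$ and $\Gamma$ be given by Lemma \ref{circles} for $W|_{\E_0}$. Put $\gamma=\tau(\Gamma)$ and choose $\delta_\nu>0$ with $3\gamma^{1/2}\sum_\nu\delta_\nu<\eps$. One step with $\chi=A^{1/2}$ and $\ell=A^{-1/2}\lambda^*$ yields a triple $(f_0,h_0,\lambda_0)$ with $\|f_0-h_0\|<4\eps$ and $\|\lambda_0\|_\infty\le\delta_0^2$.

Suppose that $(f_\nu,h_\nu,\lambda_\nu)$ is admissible on $\E_\nu$ with $\|\lambda_\nu\|_\infty\le\delta_\nu^2$. Extend $f_\nu$ and $h_\nu$ by zero to $\E_{\nu+1}$, and replace $\lambda_\nu$ by $\lambda_\nu\oplus\gamma^{-1}1$. The triple is still admissible. Perform one step with
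\[
\chi=\delta_\nu1\oplus\gamma^{-1/2}1,\qquad\ell=\delta_\nu^{-1}\lambda_\nu^*\oplus\gamma^{-1/2}1,\qquad\delta\le\min(\delta_{\nu+1}^2,\gamma^{1/2}\delta_\nu).
\]
Then $\|\lambda_{\nu+1}\|_\infty\le\delta_{\nu+1}^2$. The increments of $f_\nu$ and $h_\nu$ on $\E_\nu$, and that of $f_\nu-h_\nu$ on $\E_{\nu+1}$, have norm at most $3\gamma^{1/2}\delta_\nu$.

Hence $Fx=\lim f_\nu x$ and $Gx=\lim h_\nu x$ exist for $x\in\bigcup_\nu\E_\nu$. They satisfy $\langle pFx,Gx'\rangle=p(0)\langle x,x'\rangle$ and $\|(F-G)x\|\le5\eps\|x\|$. The computation giving (\ref{near}) shows that $F$ and $G$ extend to a dual pair on $\E_*$ with $\|F\|\le1+5\eps$.

All increments can be chosen to vanish to high order at $0$. Then $F|_{\E_0}-f$, being bounded in norm, is as small as we please on a given compact subset of $\B$. Lemma \ref{perturb} completes the proof.
\proofend

\begin{thm}\label{main}
Let $K$ be a regular kernel that satisfies {\rm(\ref{doubling})} and $\sum_ka_k=\infty$. Suppose that either

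{\rm (i)} $\dim\E_*\le\dim\E$, or

{\rm (ii)} $\sup_ka_k=\infty$, $\E_*$ is separable and $\E\ne0$.

\noindent Then the following are equivalent for $W:\B\to L(\E_*,\E)$.

{\rm (a)} $W$ is the transfer function of a $K$-colligation.

{\rm (b)} $W$ is $K$-subextremal.

{\rm (c)} $W$ is a limit of $K$-inner functions.

\noindent If {\rm (i)} holds and $\dim\E_*<\infty$, then every such $W$ is the locally uniform limit of a sequence of elementary $K$-inner functions.
\end{thm}

\proof
By Theorem \ref{nonpure}, Lemma \ref{closed} and Lemma \ref{iteration}, it remains to treat the implication from (b) to (c) in case (i).

Let $\E_0\subset\E_*$ have finite dimension $d\ge1$, with $\E_0=\E_*$ if $\E_*$ is finite-dimensional. Apply Lemma \ref{circles} to $W|_{\E_0}$ with a small $\eps$. The ranges of the coefficients of $f$ and $h$ lie in a finite-dimensional space $\E'\subset\E$. Lemma \ref{unbounded} or Lemma \ref{bounded}, followed by Lemma \ref{perturb}, yields elementary $K$-inner functions $V_N:\B\to L(\E_0,\E')$ with
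\[
\|V_N-F_N\|\le5(4+\sqrt d)\eps
\]
for large $N$. Here $F_N\to f$ locally uniformly and $\|f-W|_{\E_0}\|<\eps$. Since $\eps$ is arbitrary, $W|_{\E_0}$ is a locally uniform limit of elementary $K$-inner functions.

If $\E_*$ is infinite-dimensional, add to $V_N$ a constant isometry $\E_*\ominus\E_0\to\E\ominus\E'$. The direct sum is $K$-inner, and $\E_0$ was arbitrary.
\proofend

For $K=K_m$ the sequence $(a_k)$ is nondecreasing, and it is unbounded if $m\ge2$. The discussion following Theorem \ref{nonpure} therefore gives the result announced in the introduction.

\begin{cor}\label{hyper}
Let $m$ be a positive integer and let $\E_*,\E$ be separable nonzero Hilbert spaces, with $\dim\E_*\le\dim\E$ if $m=1$. The functions {\rm(\ref{Wm})} given by arbitrary $m$-hypercontractions satisfying {\rm(\ref{KIm})} are precisely the limits of $K_m$-inner functions. If $\E_*$ is finite-dimensional and $\dim\E_*\le\dim\E$, they are precisely the limits of rational $K_m$-inner functions realized by pure $m$-hypercontractions on finite-dimensional spaces.
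\end{cor}

In the scalar case we can say exactly for which kernels the result holds.

\begin{cor}\label{scalar}
Let $K$ be regular and satisfy {\rm(\ref{doubling})}. A function $W\in H_K$ is $K$-subextremal if and only if
\[
{\rm Re}\,\langle pW,W\rangle\le{\rm Re}\,p(0)
\]
for all polynomials $p$ with ${\rm Re}\,p\ge0$ on $\B$. If $\sum_ka_k=\infty$, these functions form the closure of the scalar elementary $K$-inner functions. If $\sum_ka_k<\infty$, some of them are not limits of any $K$-inner functions.
\end{cor}

\proof
The inequality is clearly necessary. If it holds, then ${\rm Re}\,p\mapsto{\rm Re}\,(p(0)-\langle pW,W\rangle)$ is a well-defined positive functional on a subspace of $C_{\mathbb R}(\Sp)$ containing the constants. It extends to a positive measure satisfying (\ref{sub}). The second assertion follows from Theorem \ref{main}.

Let $\sum_ka_k<\infty$. By (\ref{doubling}),
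\[
\sum_{i=0}^ka_ia_{k-i}\le2c\,a_k\sum_{i\ge0}a_i .
\]
So $K^2$ is dominated by a multiple of $K$, and $H_K$ is a Banach algebra in an equivalent norm. A scalar $K$-inner function $V$ satisfies $\|V-V(0)\|^2=1-|V(0)|^2$. If $|V(0)|$ is close enough to $1$, then $V$ is invertible in $H_K$. The functions $pV$ with $p(0)=0$ are then dense in $H_K\ominus\C$, so $V$ is a constant of modulus $1$. Hence the $K$-subextremal constants $\theta<1$ near $1$ are not limits of $K$-inner functions.
\proofend

For example, let $\nu$ be a unitarily invariant probability measure on $\overline\B$ whose support meets $\Sp$, and let $H_K$ carry the norm of $L^2(\nu)$ on polynomials. Then $b_k=\int|z|^{2k}d\nu$, so $K$ is regular and $(a_k)$ is nondecreasing. Corollary \ref{scalar} thus applies to every radially weighted Bergman space on the ball. It also applies to $K_m$ for all real $m>0$ and to the Dirichlet kernel $a_k=1/(k+1)$. If $W$ is itself $K$-inner, then the elementary approximants converge in the norm of $H_K$, since they converge weakly and have norm $1$.

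The dimension conditions cannot be omitted. Let $V=(V_1,V_2):\B\to L(\C^2,\C)$ be $K$-inner and put $v=(V_2,-V_1)^t$, so that $Vv=0$. The identity $V^*(Vu)=u(0)$ holds for polynomials $u$. It extends to $u=v$ if $V$ is elementary, by the continuity argument in Lemma \ref{perturb}. It also extends if $K=K_1$, since $K_1$-inner functions are multipliers of the Drury--Arveson space (Theorem 6.2 in \cite{BEKS}). In both cases $V(0)=0$. The constant function $(1,0)$ is $K$-subextremal, but it is not a limit of such functions.

Condition (\ref{doubling}) is not needed in Sections 2 and 3. We do not know whether Theorem \ref{main} remains true without it.

\end{document}
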